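\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A direct proof of stability in a periodic channel]
{A direct proof of Wang's stability theorems for ideal flows in a periodic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of G.~Wang's theorems on the rigidity and
$L^p$ orbital stability of steady or traveling Euler flows in a periodic channel.
The stream function of the basic flow is transported by the perturbed flow and
inserted into a one-variable convexity inequality. This controls every Fourier
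mode of the vorticity outside the first eigenspace, and one computation with the
impulse and two moments handles the remaining modes for all aspect ratios. No
maximization problem, compactness argument, rearrangement theory or Legendre
transform is needed. The proof also yields a H\"older modulus of stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

\subsection{The Euler equation and its invariants}

Let $D=\mathbb T_L\times(0,H)$ be a channel of period $L$ and height $H$ with
impermeable walls, and let $\mathcal G$ be the Dirichlet inverse of $-\Delta$
on $D$. The vorticity $\omega$, velocity $\mathbf u$ and stream function $\psi$
of an ideal fluid in $D$ obey
\begin{equation}\label{euler}
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad
\mathbf u=(\partial_{x_2}\psi,-\partial_{x_1}\psi),\qquad
\psi=\mathcal G\omega+\frac QHx_2,
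\end{equation}
where the constant $Q$ is the flux along the channel. By a \emph{smooth Euler
flow} we mean a solution with $\omega\in C^1(\mathbb R\times\bar D)$ and any
value of $Q$. Such a flow has three classical properties (see, e.g., \cite{MP}).
\begin{itemize}
\item[(C1)] The energy $E(\omega):=\frac12\int_D\omega\,\mathcal G\omega\,d\mathbf x$
is independent of time.
\item[(C2)] The impulse $I(\omega):=\int_Dx_2\,\omega\,d\mathbf x$ is independent
of time.
\item[(C3)] The flow map $X_t:\bar D\to\bar D$ of $\mathbf u$ is an
area-preserving homeomorphism depending continuously on $t$, and
$\omega(t)=\omega(0)\circ X_t^{-1}$.
\end{itemize}

The basic flows to be studied come from solutions $\bar\psi\in C^2(\bar D)$ of
\begin{equation}\label{basic}
-\Delta\bar\psi=g(\bar\psi-\lambda x_2)\ \text{ in }D,\qquad
\bar\psi\ \text{ constant on each wall},
\end{equation}
with $g\in C^1(\mathbb R)$ and $\lambda\in\mathbb R$. Each of them gives the
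steady or traveling flow with stream function $\bar\psi(x_1-\lambda t,x_2)$. We
write
\[
\bar\omega:=-\Delta\bar\psi,\qquad
\bar\omega_\alpha(x_1,x_2):=\bar\omega(x_1+\alpha,x_2),\qquad
\|\cdot\|_p:=\|\cdot\|_{L^p(D)}.
\]

\subsection{Arnold's second theorem and its extensions}

Arnold's second stability theorem \cite{A1,A2} gives $L^2$ stability of
$\bar\omega$ when $0<g'<\pi^2/H^2$, the upper bound being the first Dirichlet
eigenvalue of $D$. Only shear flows can satisfy this condition, as Andrews
\cite{And} observed by comparing a flow with its translates.

Wang \cite{W} enlarged the range to $0\le g'\le\Lambda_1$, with $\Lambda_1$ as in
\eqref{lambda} below, and obtained orbital stability in $L^p$ for every
$1<p<\infty$. When $H/L\le\sqrt3/2$, this range contains non-shear flows. His
proof follows the variational method of Burton \cite{B}. The energy is maximized
over the rearrangements of $\bar\omega$ with given impulse. Maximizing sequences
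are shown to be compact by means of the extreme points of the weakly closed
constraint set. The maximizers are then located through a Legendre transform, in
the manner of Wolansky and Ghil \cite{WG}, and the orbit of $\bar\omega$ is shown
to be isolated among them. The same method is applied to bounded planar domains
in \cite{WWZuo}. It gives no modulus of stability.

Quantitative arguments are known for first Laplacian eigenstates on flat tori,
where $g$ is linear and the norm is that of $L^2$. There, energy and enstrophy
control the distance to the first eigenspace, and higher Casimirs control the
position inside it. This scheme goes back to Wirosoetisno and Shepherd \cite{WS}
and was developed in \cite{E,WWZhu,WZZ}. In another direction, Lemou \cite{Le}
derived stability estimates for Euler flows from refined Hardy--Littlewood
inequalities. Our aim is to show that a direct argument proves Wang's theorems
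in full, including nonlinear $g$, vanishing $g'$, and every $p\in(1,\infty)$.

\subsection{Main results}

Let $\Lambda_1$ and $\mathbb E_1$ be the first eigenvalue and eigenspace of
\begin{equation}\label{evp}
-\Delta u=\Lambda u\ \text{ in }D,\qquad
u|_{x_2=0}=u|_{x_2=H}=\text{constant},\qquad \int_Du\,d\mathbf x=0.
\end{equation}
Both are computed in Lemma \ref{fourier}; in particular,
\begin{equation}\label{lambda}
\Lambda_1=\min\left\{\frac{4\pi^2}{H^2},\ \frac{4\pi^2}{L^2}+\frac{\pi^2}{H^2}\right\}.
\end{equation}
From now on we fix $1<p<\infty$ and put $q:=\max\{p,2\}$. The letter $C$, and the
constants implied by $O(\cdot)$, depend only on $L,H,p,g,\lambda$ and $\bar\psi$.

The first theorem concerns the range below $\Lambda_1$.

\begin{theorem}\label{thm1}
Let $\bar\psi\in C^2(\bar D)$ solve \eqref{basic}, and assume that
\[
0\le g'(\bar\psi-\lambda x_2)<\Lambda_1\quad\text{on }\bar D.
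\]
Then
\begin{itemize}
\item[(i)] $\bar\psi$ is a function of $x_2$ alone, and
\item[(ii)] every smooth Euler flow with $\delta:=\|\omega(0)-\bar\omega\|_p\le1$
satisfies
\[
\|\omega(t)-\bar\omega\|_p\le C\delta^{1/q}\qquad\forall\,t\in\mathbb R.
\]
\end{itemize}
\end{theorem}

The second theorem includes the endpoint.

\begin{theorem}\label{thm2}
Let $\bar\psi\in C^2(\bar D)$ solve \eqref{basic}, and assume that
\[
0\le g'(\bar\psi-\lambda x_2)\le\Lambda_1\quad\text{on }\bar D.
\]
Then
\begin{itemize}
\item[(i)] $\bar\psi$ is the sum of an element of $\mathbb E_1$ and a function of
$x_2$ alone, and
\item[(ii)] every smooth Euler flow with $\delta:=\|\omega(0)-\bar\omega\|_p\le1$
satisfies
\[
\min_{\alpha\in\mathbb R}\|\omega(t)-\bar\omega_\alpha\|_p\le C\delta^{1/(6q)}
\qquad\forall\,t\in\mathbb R.
\]
\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of \cite{W}, under the same hypotheses, with
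explicit bounds in place of the $\varepsilon$--$\delta$ conclusions. We do not
claim that the exponents are optimal.
\end{remark}

\begin{remark}
It is noted in \cite{W} that the perturbed flow may be replaced by any continuous
curve in $L^p(D)$ that preserves energy, impulse and distribution function.
Remark \ref{admissible} shows that our bounds hold for such curves too.
\end{remark}

\subsection{Outline of the proofs}

Put $\phi=\bar\psi-\lambda x_2$, so that $\bar\omega=g(\phi)$, and suppose that
$0\le g'\le\kappa$. If $\theta$ has the same distribution as $\phi$, a line of
calculus shows that $\varrho=g(\theta)-\bar\omega$ satisfies
\[
\frac1{2\kappa}\|\varrho\|_2^2\le-\int_D\phi\varrho\,d\mathbf x.
\]
Let $\varrho_j$ be the coefficients of $\varrho$ in the eigenbasis of \eqref{evp},
and let $\mu_j$ be the eigenvalues. It follows that the changes in energy and
impulse control
\[
\sum_j\left(\frac1\kappa-\frac1{\mu_j}\right)\varrho_j^2.
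\]
Taking for $\theta$ a translate of $\phi$ proves rigidity. Taking
$\theta=\phi\circ X_t^{-1}$ proves stability when $\kappa<\Lambda_1$, and leaves
at most four modes to be estimated when $\kappa=\Lambda_1$.

The corresponding inequality in \cite[Section 4]{W}, written in the same basis,
has an extra factor $\kappa/\mu_j$ in the $j$-th term. It therefore controls only
a weak norm of $\varrho$, and compactness is needed to reach the vorticity norm.
Our weights stay away from zero as $j\to\infty$, which is why the whole
variational theory of \cite[Section 3]{W} can be dropped.

Several ingredients are borrowed. The calculus inequality is the standard one for
convex functions with Lipschitz derivative \cite[Theorem 2.1.5]{N}; here it plays
the role of Arnold's convexity estimate \cite{A2}, without requiring $g$ to be
invertible. Following the perturbed vorticity by a rearrangement of $\bar\omega$
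is Burton's device \cite{B}, also used in \cite{W}. Rigidity is obtained from
translations as in \cite{And,W}. Using the impulse and the second and third
moments to produce a cubic is Wang's idea \cite[Section 5]{W}; we apply it
directly to the evolving amplitudes. Perturbation of the roots of a cubic also
appears in \cite{WWZhu}. All of these steps are proved below. The proofs of the
two theorems quote only (C1)--(C3), the completeness of trigonometric systems,
and standard properties of $\mathcal G$.

\subsection{Organization of the paper}

Section \ref{sec2} diagonalizes the energy, and Section \ref{sec3} contains the
basic inequality. Theorem \ref{thm1} is deduced in Section \ref{sec4}, and
Theorem \ref{thm2} in Section \ref{sec5}.

\section{The eigenvalue problem}\label{sec2}

Set $\xi=2\pi x_1/L$ and $\eta=\pi x_2/H$, and let $\av f$ denote the average of
$f$ over $D$. For integers $n,k\ge1$, the following functions satisfy
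$-\Delta f=\mu f$:
\begin{align*}
&\cos2k\eta,\quad\sin2k\eta, &&\mu=\frac{4k^2\pi^2}{H^2},\\
&\cos n\xi\,\sin k\eta,\quad\sin n\xi\,\sin k\eta,
&&\mu=\frac{4n^2\pi^2}{L^2}+\frac{k^2\pi^2}{H^2}.
\end{align*}
Normalize them in $L^2(D)$ and list them as $f_1,f_2,\dots$, in such a way that
$f_1,f_2,f_3,f_4$ are multiples of
\[
\cos2\eta,\qquad\cos\xi\sin\eta,\qquad\sin\xi\sin\eta,\qquad\sin2\eta,
\]
in this order. Let $\mu_j$ be the eigenvalue of $f_j$, and write
$\varrho_j:=\int_D\varrho f_j\,d\mathbf x$ for $\varrho\in L^2(D)$.

\begin{lemma}\label{fourier}
\begin{itemize}
\item[(i)] If $\varrho\in L^2(D)$ and $\av\varrho=0$, then
$\varrho=\sum_j\varrho_jf_j$ and
\[
\|\varrho\|_2^2=\sum_j\varrho_j^2,\qquad
2E(\varrho)=\sum_j\frac{\varrho_j^2}{\mu_j}.
\]
\item[(ii)] $\Lambda_1=\min_j\mu_j<\min_{j\ge5}\mu_j$, and
$\mathbb E_1=\operatorname{span}\{f_j\mid\mu_j=\Lambda_1\}$.
\item[(iii)] $I(f_1)=I(f_2)=I(f_3)=0$ and $I(f_4)\ne0$.
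\end{itemize}
\end{lemma}

\begin{proof}
Expand in a Fourier series in $x_1$. Then expand the zero mode in the orthogonal
basis $\{1,\cos2k\eta,\sin2k\eta\}$ of $L^2(0,H)$, and every other mode in the
orthogonal basis $\{\sin k\eta\}$. This shows that $\{f_j\}$ is an orthonormal
basis of the mean-zero subspace of $L^2(D)$. Each $f_j$ takes one constant value
on the two walls, so $\mathcal Gf_j-f_j/\mu_j$ is constant. Since $\mathcal G$ is
symmetric, $(\mathcal G\varrho)_j=\varrho_j/\mu_j$ whenever $\av\varrho=0$, and
(i) follows.

Each $f_j$ solves \eqref{evp}. Conversely, if $u$ solves \eqref{evp}, then
$u-\Lambda\mathcal Gu$ is constant, so $(1-\Lambda/\mu_j)u_j=0$ for all $j$. As
$\mu_j\to\infty$ and $\mu_j>\min\{\mu_1,\mu_2\}$ for $j\ge5$, we obtain (ii).

Finally, $f_2$ and $f_3$ have zero average in $x_1$, while
$\int_0^\pi\eta\cos2\eta\,d\eta=0$ and $\int_0^\pi\eta\sin2\eta\,d\eta=-\pi/2$.
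This gives (iii).
\end{proof}

\section{Convexity, transport, and an energy inequality}\label{sec3}

Let $\bar\psi$ be as in Theorem \ref{thm1} or \ref{thm2}, and put
$\phi:=\bar\psi-\lambda x_2$. The range $J:=\phi(\bar D)$ is a compact interval.
Fix $\kappa\in(0,\Lambda_1]$ such that $0\le g'\le\kappa$ on $J$. The function
$\phi-\mathcal G\bar\omega$ is harmonic and constant on each wall, so there are
$c_0,c_1\in\mathbb R$ with
\begin{equation}\label{phi}
\phi=\mathcal G\bar\omega+c_0+c_1x_2.
\end{equation}

\subsection{The energy inequality}

\begin{proposition}\label{key}
Let $\theta:D\to J$ have the same distribution function as $\phi$. Put
$v=g(\theta)$ and $\varrho=v-\bar\omega$. Then $\av\varrho=0$ and
\begin{equation}\label{keyineq}
\sum_j\left(\frac1\kappa-\frac1{\mu_j}\right)\varrho_j^2
\le2\bigl(E(\bar\omega)-E(v)-c_1I(\varrho)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
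Let $G'=g$. For $r,s\in J$,
\begin{align*}
G(r)-G(s)-g(s)(r-s)&=\int_s^r\bigl(g(\tau)-g(s)\bigr)\,d\tau\\
&\ge\int_s^r\bigl(g(\tau)-g(s)\bigr)\frac{g'(\tau)}\kappa\,d\tau
=\frac{(g(r)-g(s))^2}{2\kappa}.
\end{align*}
The inequality holds for either order of $r$ and $s$, because $g'\le\kappa$ and
$(g(\tau)-g(s))(r-s)\ge0$ for $\tau$ between them.

Take $r=\phi(\mathbf x)$, $s=\theta(\mathbf x)$ and integrate over $D$. The
integrals of $G(\theta)$, $\theta g(\theta)$ and $g(\theta)$ do not change when
$\theta$ is replaced by $\phi$. Hence $\av\varrho=0$ and
\[
-\int_D\phi\varrho\,d\mathbf x\ge\frac1{2\kappa}\|\varrho\|_2^2.
\]
Expanding $E(\bar\omega+\varrho)$ and using \eqref{phi}, we get
\[
E(\bar\omega)-E(v)-c_1I(\varrho)=-\int_D\phi\varrho\,d\mathbf x-E(\varrho)
\ge\frac1{2\kappa}\|\varrho\|_2^2-E(\varrho).
\]
By Lemma \ref{fourier}(i), this is \eqref{keyineq}.
\end{proof}

\subsection{Transport by the perturbed flow}

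Consider a smooth Euler flow with $\delta=\|\omega(0)-\bar\omega\|_p\le1$ and
flow map $X_t$. Define
\[
\theta(t):=\phi\circ X_t^{-1},\qquad
v(t):=g(\theta(t))=\bar\omega\circ X_t^{-1},\qquad
\varrho(t):=v(t)-\bar\omega.
\]
By (C3), $\theta(t)$ and $v(t)$ are distributed like $\phi$ and $\bar\omega$,
respectively, and
\begin{equation}\label{follow}
\|\omega(t)-v(t)\|_p\le\delta\qquad\forall\,t\in\mathbb R.
\end{equation}

\begin{lemma}\label{transport}
For all $t,\alpha\in\mathbb R$,
\begin{gather}
|I(\varrho(t))|\le C\delta,\qquad
\sum_j\left(\frac1\kappa-\frac1{\mu_j}\right)\varrho_j(t)^2\le C\delta,
\label{modes}\\
\|\omega(t)-\bar\omega_\alpha\|_p\le\delta+C\|v(t)-\bar\omega_\alpha\|_2^{2/q}.
\label{return}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\mathcal G:L^p(D)\to W^{2,p}(D)\subset L^\infty(D)$ is bounded, so
$E$ is Lipschitz on bounded subsets of $L^p(D)$. By (C1) and \eqref{follow},
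\[
|E(v(t))-E(\bar\omega)|\le|E(v(t))-E(\omega(t))|+|E(\omega(0))-E(\bar\omega)|
\le C\delta.
\]
In the same way, (C2) gives $|I(\varrho(t))|\le C\delta$. Proposition \ref{key}
now yields \eqref{modes}.

The function $h=v(t)-\bar\omega_\alpha$ satisfies
$\|h\|_\infty\le2\|\bar\omega\|_\infty$. We have $\|h\|_p\le C\|h\|_2$ if
$p\le2$, and $\|h\|_p^p\le\|h\|_\infty^{p-2}\|h\|_2^2$ if $p>2$. Together with
\eqref{follow}, this gives \eqref{return}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $J$ is compact, we may choose $\kappa<\Lambda_1$. Then every weight
$1/\kappa-1/\mu_j$ is at least $1/\kappa-1/\Lambda_1>0$.

Apply Proposition \ref{key} with $\theta(x_1,x_2)=\phi(x_1+\alpha,x_2)$.
Horizontal translations preserve $E$ and $I$, so the right side of
\eqref{keyineq} vanishes. Thus $\bar\omega_\alpha=\bar\omega$ for all $\alpha$.
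As $\mathcal G$ commutes with these translations, (i) follows from \eqref{phi}.

By \eqref{modes}, $\|v(t)-\bar\omega\|_2^2\le C\delta$, and (ii) follows from
\eqref{return} with $\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In this section $\kappa=\Lambda_1$, so all the weights $1/\kappa-1/\mu_j$ are
nonnegative. Let $z(x_2)$ be the average of $\bar\omega$ with respect to $x_1$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Applied to translates as in Section \ref{sec4}, inequality \eqref{keyineq} now
gives $\bar\omega-\bar\omega_\alpha\in\mathbb E_1$ for all $\alpha$. Averaging
over $\alpha\in(0,L)$, we find $\bar\omega-z\in\mathbb E_1$. This function has
zero average in $x_1$, so by Lemma \ref{fourier}(ii) it is a combination of $f_2$
and $f_3$. In other words,
\begin{equation}\label{shape}
\bar\omega=z+\bar b\cos(\xi+\bar\beta)\sin\eta
\end{equation}
for some $\bar b\ge0$ and $\bar\beta\in\mathbb R$. In particular, $\bar\omega-z$
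vanishes on the walls, so
$\mathcal G(\bar\omega-z)=(\bar\omega-z)/\Lambda_1\in\mathbb E_1$. Since
$\mathcal Gz$ is a function of $x_2$ alone, the claim follows from \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $v=v(t)$ and $\varrho=\varrho(t)$ be as in Lemma \ref{transport}. All the
estimates below are uniform in $t$.

\smallskip
\noindent\textbf{Step 1: Reduction to two amplitudes.}
By \eqref{modes} and Lemma \ref{fourier}(ii), the tail
$R=\sum_{j\ge5}\varrho_jf_j$ satisfies $\|R\|_2\le C\delta^{1/2}$. By Lemma
\ref{fourier}(iii),
\[
\varrho_4=\frac{I(\varrho)-I(R)}{I(f_4)}=O(\delta^{1/2}).
\]
Hence $w:=\bar\omega+\varrho_1f_1+\varrho_2f_2+\varrho_3f_3$ satisfies
\begin{equation}\label{vw}
\|v-w\|_2\le C\delta^{1/2}.
\end{equation}
In view of \eqref{shape}, we can write
\[
w=z_a+b\cos(\xi+\beta)\sin\eta,\qquad z_a:=z+a\cos2\eta,
\]
where $a,\beta\in\mathbb R$ and $b\ge0$ depend on $t$. The coefficient
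$a(t)=2\av{\varrho(t)\cos2\eta}$ is continuous, and $a(0)=0$. Since
$\|v\|_\infty=\|\bar\omega\|_\infty$, we also have $|a|+b+\|w\|_\infty\le C$.

\smallskip
\noindent\textbf{Step 2: Two moments.}
For $k=2,3$, let $m_k:=\av{\bar\omega^k}=\av{v^k}$. As $v$ and $w$ are bounded,
\eqref{vw} gives $\av{w^k}=m_k+O(\delta^{1/2})$. Computing $\av{w^k}$ by
integrating first in $x_1$, we obtain
\begin{align}
\av{z_a^2}+\tfrac14b^2&=m_2+O(\delta^{1/2}),\label{m2}\\
\av{z_a^3}+\tfrac32b^2\av{z_a\sin^2\eta}&=m_3+O(\delta^{1/2}).\label{m3}
\end{align}
Substituting the value of $b^2$ from \eqref{m2} into \eqref{m3} gives
\begin{equation}\label{cubic}
P(a(t))=O(\delta^{1/2}),\qquad
P(s):=\av{z_s^3}+6\bigl(m_2-\av{z_s^2}\bigr)\av{z_s\sin^2\eta}-m_3.
\end{equation}
The polynomial $P$ depends only on $\bar\omega$. It has degree three, since its
coefficient of $s^3$ is
\[
\av{\cos^32\eta}-6\av{\cos^22\eta}\av{\cos2\eta\,\sin^2\eta}
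=0-6\cdot\tfrac12\cdot\bigl(-\tfrac14\bigr)=\tfrac34.
\]

\smallskip
\noindent\textbf{Step 3: Conclusion.}
Factoring $P$ over $\mathbb C$, we see from \eqref{cubic} that each $a(t)$ lies
within $C\delta^{1/6}$ of one of the three roots. The range of $a$ is therefore
covered by three intervals of length $O(\delta^{1/6})$. This range is itself an
interval containing $0$, so
\[
|a(t)|\le C\delta^{1/6}\qquad\forall\,t\in\mathbb R.
\]
By \eqref{shape}, $m_2=\av{z^2}+\frac14\bar b^2$. Since $b,\bar b\ge0$, it follows
from \eqref{m2} that
\[
|b-\bar b|^2\le|b^2-\bar b^2|\le C|a|+C\delta^{1/2}\le C\delta^{1/6}.
\]
For $\alpha=L(\beta-\bar\beta)/(2\pi)$ we have
\[
w-\bar\omega_\alpha=a\cos2\eta+(b-\bar b)\cos(\xi+\beta)\sin\eta.
\]
Together with \eqref{vw}, this gives $\|v-\bar\omega_\alpha\|_2\le C\delta^{1/12}$,
and \eqref{return} completes the proof.
\end{proof}

\begin{remark}\label{admissible}
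Both stability estimates hold for any continuous map $\omega:\mathbb R\to L^p(D)$
along which $E$, $I$ and the distribution function are constant. To replace the
flow map, let $f^*$ denote the nonincreasing function on $(0,LH)$ with the same
distribution as $f$. We use two classical facts, valid for $f,h\in L^p(D)$:
\begin{itemize}
\item[(a)] $f=f^*\circ\sigma$ a.e.\ for some measure-preserving map
$\sigma:D\to(0,LH)$; see \cite{R} and \cite[Chapter 2, Section 7]{BS};
\item[(b)] $\|f^*-h^*\|_{L^p(0,LH)}\le\|f-h\|_p$; see \cite{CZR}.
\end{itemize}
Write $\omega(t)=\omega(0)^*\circ\sigma_t$ and put $\theta(t)=\phi^*\circ\sigma_t$.
As $g$ is nondecreasing on $J$, we have
$v(t):=g(\theta(t))=\bar\omega^*\circ\sigma_t$. Thus (b) gives \eqref{follow}, and
Lemma \ref{transport} follows as before. The only other use of $X_t$ was to ensure
that $a$ is continuous with $a(0)=0$. The function
\[
\tilde a(t):=2\av{(\omega(t)-\omega(0))\cos2\eta}=a(t)+O(\delta)
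\]
has these two properties and also satisfies \eqref{cubic}. Step 3 therefore bounds
$\tilde a$, and hence $a$, by $C\delta^{1/6}$. The rest is unchanged.
\end{remark}

\end{document}
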